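\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Nrm}[2]{\left\|#1\right\|_{#2}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Rates of Instability for Axisymmetric Blow-up]
{Rates of Instability for Axisymmetric Blow-up Solutions to Incompressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

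\begin{abstract}
Lafleche, Vasseur and Vishik showed that an axisymmetric Euler flow which blows up
is linearly unstable under axisymmetric perturbations. We prove that the $L^p$
amplification factor of these perturbations is never square integrable up to the
blow-up time. This is the rate previously known for perturbations without symmetry.
We obtain rates for all $1\le p\le\infty$ and all weights $r^{-\sigma}$ with
$-1<\sigma<2$, with no decay assumption on the data. For $-1<\sigma<1/2$ we also
give lower bounds valid at every time. An explicit flow of infinite energy shows
that, for $\sigma\le0$, neither the exponent in our main inequality nor the threshold
$\sigma=-1$ can be lowered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(r,\theta,z)$ be the cylindrical coordinates of $\R^3$ and $(e_r,e_\theta,e_z)$
the associated frame. The fluid fills a domain $\Omega$, which is the whole space or a
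smooth bounded domain of revolution about the axis $\{r=0\}$. Its velocity solves
\begin{equation}\label{eq:Euler}
  \partial_tu+u\cdot\nabla u+\nabla P=0,\qquad \divg u=0,\qquad
  u\cdot n=0\ \text{ on }\partial\Omega .
\end{equation}
A vector field is axisymmetric if its three cylindrical components do not depend on
$\theta$. An axisymmetric datum $u^\init\in H^s(\Omega)$, $s>5/2$, generates an
axisymmetric solution
\begin{equation}\label{hyp}\tag{H1}
  u\in C^0([0,T^*),H^s(\Omega))\cap C^1([0,T^*),H^{s-1}(\Omega)),
\end{equation}
where $T^*$ always denotes the maximal time of existence. We write $\omega=\curl u$
and $L^p=L^p(\Omega)$. The Beale--Kato--Majda criterion \cite{BKM,KP,Fer,SY} states that
\begin{equation}\label{eq:BKM}
  T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\Nrm{\omega(t)}{L^\infty}\dd t=\infty .
\end{equation}

Infinitesimal perturbations of $u$ obey
\begin{equation}\label{eq:lin}
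  \partial_tv+u\cdot\nabla v+v\cdot\nabla u+\nabla Q=0,\qquad \divg v=0,\qquad
  v\cdot n=0\ \text{ on }\partial\Omega,
\end{equation}
a problem which is well posed in $H^1$ \cite{IM}. As in Lafleche, Vasseur and
Vishik \cite{LVV}, we study the amplification factor
\[
  \lambda_{p,\sigma}(t):=\sup_v
  \frac{\Nrm{r^{-\sigma}v(t)}{L^p}}{\Nrm{r^{-\sigma}v(0)}{L^p}}\in[0,\infty].
\]
The supremum runs over the axisymmetric $H^1$ solutions of \eqref{eq:lin} for which
the denominator is finite and nonzero. Our first result says how fast this factor has
to grow.

\begin{theorem}[Rate of instability]\label{thm:main}
Let $u$ be an axisymmetric solution of \eqref{eq:Euler} in the class \eqref{hyp},
with $T^*<\infty$. Let $p\in[1,\infty]$, $\sigma\in(-1,2)$ and
\[
  q(\sigma):=\max\left\{\frac2{1+\sigma},\frac4{2-\sigma}\right\}.
\]
Then, for every $t<T^*$,
\begin{equation}\label{eq:main}
  \int_t^{T^*}\lambda_{p,\sigma}(\tau)^{q(\sigma)}\dd\tau=\infty .
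\end{equation}
In particular $\limsup_{t\to T^*}(T^*-t)^\gamma\lambda_{p,\sigma}(t)=\infty$ for all
$\gamma<1/q(\sigma)$. If $\sigma\in(-1,0]$, then moreover
\begin{equation}\label{eq:apriori}
  1+\int_0^t\Nrm{\omega(\tau)}{L^\infty}\dd\tau\le
  \exp\left(\Nrm{\omega^\init}{L^\infty}
  \int_0^t\lambda_{p,\sigma}(\tau)^{\frac2{1+\sigma}}\dd\tau\right).
\end{equation}
\end{theorem}

Without weight, the conclusion is $\int^{T^*}\lambda_{p,0}^2\dd t=\infty$. Vasseur and
Vishik \cite{VV} proved this when all perturbations are allowed, for $s>9/2$ and
$1<p<\infty$. So nothing is lost in the exponent by imposing the symmetry. The
axisymmetric problem was first treated in \cite{LVV}, for $p<\infty$ and
$-2/p'<\sigma<2/p$, assuming $ru^\init\in L^\infty\cap L^\ell$ for some $\ell<6/5$. The
theorem there has no rate, and the estimates in its proof correspond to the exponent
$5$ in place of $2$. Remark~\ref{rmk:LVV} completes the comparison. The method was
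adapted to the Boussinesq system by Shao and Zhang \cite{SZ}, and to particular
$C^{1,\alpha}$ singular solutions by Chen and Hou \cite{CH}. Axisymmetric blow-up from
smooth data has been obtained by Chen and Hou \cite{CH2} in a periodic cylinder, and
very recently by Shao, Wei and Zhang \cite{SWZ} in $\R^3$.

The divergence of an integral gives no information at a prescribed time. Our second
result does.

\begin{theorem}[Bounds at every time]\label{thm:every}
Let $u$ and $p$ be as in Theorem~\ref{thm:main}, let $\sigma\in(-1,\frac12)$, and set
\[
  m(\sigma):=\max\left\{\frac2{1+\sigma},\frac5{1-2\sigma}\right\},\qquad
  \vartheta(\sigma):=\min\{1+\sigma,1-2\sigma\}.
\]
There are constants $C=C(\Omega,\sigma)$ and $c=c(u,\sigma)>0$, with $C=1$ if
$\sigma\le-\frac13$, such that for every $t\in[0,T^*)$,
\begin{gather}
  \Nrm{\omega(t)}{L^\infty}\le C\Nrm{\omega^\init}{L^\infty}
  \lambda_{p,\sigma}(t)^{m(\sigma)},\label{eq:every1}\\
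  \lambda_{p,\sigma}(t)^{m(\sigma)}\ge
  \frac{c}{(T^*-t)\log(e+\Nrm{u(t)}{H^s})},\label{eq:every2}\\
  \sup_{0\le\tau\le t}\lambda_{p,\sigma}(\tau)\ge
  c\,(T^*-t)^{-\vartheta(\sigma)/42}.\label{eq:every3}
\end{gather}
In \eqref{eq:every2} the logarithm may be replaced by
$1+\int_0^t\Nrm{\nabla u}{L^\infty}\dd\tau$.
\end{theorem}

Thus $\lambda_{p,\sigma}(t)\to\infty$ if $\log\Nrm{u(t)}{H^s}=o((T^*-t)^{-1})$, and
also if $\Nrm{\nabla u(t)}{L^\infty}=o((T^*-t)^{-2})$. The bound \eqref{eq:every3}
needs no such condition. We have not tried to optimize its exponent.

The perturbation that realizes $\lambda_{p,\sigma}(t)$ depends on $t$. The rate is
nevertheless seen on a fixed, generic perturbation. Let $\mathcal H$ be the closure
in $L^2$ of the axisymmetric initial data for \eqref{eq:lin}. By the energy
inequality, the linearized flow extends to $\mathcal H$.

\begin{cor}\label{cor}
Let $u$ be as in Theorem~\ref{thm:main}. For all $v(0)$ in a dense $G_\delta$ subset
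of $\mathcal H$,
\[
  \limsup_{t\to T^*}\ (T^*-t)^{1/2}\,|\log(T^*-t)|\,\Nrm{v(t)}{L^2}=\infty .
\]
\end{cor}

The proofs of \eqref{eq:apriori}, and of \eqref{eq:every1} for $\sigma\le-\frac13$,
do not use the finiteness of the energy. They apply to the following classical
stretched vortex.

\begin{prop}[Optimality]\label{prop:example}
For $\mu>0$, consider the solution of \eqref{eq:Euler} on $[0,1)\times\R^3$ given by
\[
  u=\frac1{1-t}\Big(-\frac r2\,e_r+\frac{\mu r}2\,e_\theta+z\,e_z\Big),\qquad
  \omega=\frac{\mu}{1-t}\,e_z .
\]
If $1<p<\infty$ and $-2/p'<\sigma<2/p$, there is $C_0=C_0(p,\sigma)$ such that
\[
  (1-t)^{-\frac{1+\sigma}2}\le\lambda_{p,\sigma}(t)\le
  C_0\,(1-t)^{-\frac{1+\sigma}2-C_0\mu}.
\]
\end{prop}

Taking $\mu$ small, we see that in this wider class of flows the exponent
$2/(1+\sigma)$ cannot be lowered in either inequality. Moreover, for
$-2/p'<\sigma<-1$ the vorticity blows up while $\lambda_{p,\sigma}(t)\to0$. We do not
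know whether a blow-up of finite energy attains these rates, and we do not claim that
$q(\sigma)$ is optimal for $\sigma>0$.

\begin{remark}\label{rmk:LVV}
Two features of the statement of \cite[Theorem~1]{LVV} are not recovered here in
full. As far as we can see, they do not follow from the proof given there either.

First, that theorem asserts a limit. Its proof goes through the divergence of a time
integral, which gives an upper limit, as in \cite{VV}. To our knowledge it is open
whether $\Nrm{\omega(t)}{L^\infty}$ itself must tend to infinity; see
\cite{IK1,IK2}. By \eqref{eq:every1}, a positive answer would give the limit for
$-1<\sigma<\frac12$.

Second, when $p>2$ its range contains weights $\sigma\le-1$. The last step in the
proof of \cite[Proposition~2]{LVV} evaluates the weight at the initial position of
the particle, while the growth factor is defined with the weight at the final
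position. Proposition~\ref{prop:example} shows that the difference matters. We do not
use that proposition. For arbitrary $\sigma\in\R$, see Remark~\ref{rmk:allsigma}.
\end{remark}

\section{Set up of the method}

Let $X_t$ be the flow of $u$. By symmetry it is enough to follow the particles whose
label $a$ lies in $\Sigma:=\overline\Omega\cap\{x_2=0,\ x_1\ge0\}$. We write
\[
  r_t=r(X_t(a)),\qquad \omega_t=\omega(t,X_t(a)),\qquad
  M_t=Du(t,X_t(a)),\qquad F_t=DX_t(a),
\]
where $(Du)_{ij}=\partial_ju_i$, and $A_t=(F_t^{-1})^{T}$. Matrices carry the operator
norm. We have $\dot F_t=M_tF_t$, $\det F_t=1$, Cauchy's formula
$\omega_t=F_t\omega_0$, and
\begin{equation}\label{eq:cross}
  F_ty\times F_ty'=A_t(y\times y'),\qquad A_ty\times A_ty'=F_t(y\times y').
\end{equation}
Let $e_2=(0,1,0)$ and $\rho_t(a):=|F_te_2|^{-1}$. Since $X_t$ commutes with the
rotations about the axis,
\begin{equation}\label{eq:rho}
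\begin{aligned}
  &F_te_2=\rho_t^{-1}e_\theta(X_t(a))\quad\text{and}\quad\rho_t=r_0/r_t
  &&\text{if }r_0>0,\\
  &F_t=\diag(\rho_t^{-1}O_t,\ \rho_t^2)\quad\text{with }O_t\in SO(2)
  &&\text{if }r_0=0 .
\end{aligned}
\end{equation}

Short waves $v\simeq b\,e^{iS/\eps}$, with wave vector $\xi=\nabla S$, are governed
by the bicharacteristic-amplitude system \cite{FV,LH}
\begin{equation}\label{eq:ODE}
  \dot\xi_t=-M_t^T\xi_t,\qquad \dot b_t=(I-2\Pi_t)M_tb_t,
\end{equation}
where $\Pi_t$ is the orthogonal projection onto $\xi_t^\perp$. Here $\xi_t=A_t\xi_0$,
and $b_t\cdot\xi_t$ is constant. An axisymmetric phase has $\xi_0\perp e_2$, and we
call such a nonzero $\xi_0$ \emph{admissible}. The corresponding vectors $\xi_t$ are
exactly the nonzero vectors of the meridian plane $(F_te_2)^\perp$. Set
\begin{gather*}
  B_t(a):=\max\{|b_t| : \xi_0\text{ admissible},\ b_0\perp\xi_0,\ |b_0|=|\xi_0|=1\},\\
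  \beta_\sigma(t):=\sup_{a\in\Sigma}\rho_t(a)^\sigma B_t(a).
\end{gather*}
The quantity $\beta_\sigma$ is the one introduced in \cite{LVV}. For $T<T^*$, the
matrix $Du$ is bounded and uniformly continuous on $[0,T]\times\overline\Omega$. Hence
so are $B$, $\rho$ and $\rho^{-1}$ on $[0,T]\times\Sigma$.

Admissible wave vectors are orthogonal to $e_\theta$, so the conserved quantity
$\xi_t\cdot\omega_t$ used in \cite{VV} misses $\omega_\theta$. In \cite{LVV} this is
overcome by a blow-up criterion on $(\omega_r,\omega_z)$. We show instead that the
admissible \emph{amplitudes} control the whole deformation matrix.

\begin{prop}\label{prop:ODE}
For $t<T^*$ and $a\in\Sigma$,
\begin{equation}\label{eq:key}
  |F_t^{-1}|^2\le B_t^2\exp\Big(|\omega_0|\int_0^tB_\tau^2\dd\tau\Big),\qquad
  |\omega_t|\le|\omega_0|\,|F_t^{-1}|^2 .
\end{equation}
Furthermore,
\begin{gather}
  \rho_t\le B_t,\qquad\text{and}\qquad \rho_t^{-2}\le B_t\ \text{ if }r_0=0,
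  \label{eq:rhoB}\\
  |\nu\cdot F_ty|\le B_t^2\,|y|\qquad
  \text{for }y\in\R^3\text{ and unit vectors }\nu\perp F_te_2,\label{eq:merid}\\
  |\omega_t|\le|\omega_0|\,\rho_t^{-1}B_t^3
  \le|\omega_0|\,\rho_t^{-1-3\sigma}\beta_\sigma(t)^3
  \qquad\text{for }\sigma\in\R.\label{eq:cubic}
\end{gather}
\end{prop}

We record two consequences. The first is that $\beta_\sigma\ge1$. Indeed
$\beta_\sigma\ge\sup\rho_t^{1+\sigma}$, and $\rho_t$ takes values arbitrarily close
to $1$: in $\R^3$ the difference $r_t-r_0$ is bounded, and in a bounded domain it has
mean zero. The second is that $\rho_t^\sigma B_t\ge B_t^{1+\sigma}$ for $\sigma\le0$,
so that
\begin{equation}\label{eq:negative}
  \beta_0\le\beta_\sigma^{1/(1+\sigma)}\qquad\text{for }-1<\sigma\le0 .
\end{equation}
Positive weights are harder, because they hide the particles that move away from the
axis. They are covered by the next statement.

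\begin{prop}[Blow-up criterion]\label{prop:criterion}
If $T^*<\infty$ and $\sigma\in(-1,2)$, then
$\int_0^{T^*}\beta_\sigma^{q(\sigma)}\dd t=\infty$.
\end{prop}

Finally, we extend \cite[Proposition~3]{LVV} to all exponents and all weights.

\begin{prop}\label{prop:WKB}
For $t<T^*$, $p\in[1,\infty]$ and $\sigma\in\R$, one has
$\beta_\sigma(t)\le\lambda_{p,\sigma}(t)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\beta_\sigma$ is locally bounded on $[0,T^*)$,
Propositions~\ref{prop:criterion} and~\ref{prop:WKB} give \eqref{eq:main}. Taking the
supremum over $a$ in \eqref{eq:key} and integrating in time, we find
\begin{equation}\label{eq:apriori0}
  1+\int_0^t\Nrm{\omega}{L^\infty}\dd\tau\le
  \exp\Big(\Nrm{\omega^\init}{L^\infty}\int_0^t\beta_0^2\dd\tau\Big).
\end{equation}
With \eqref{eq:negative} and Proposition~\ref{prop:WKB}, this gives
\eqref{eq:apriori}.
\end{proof}

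\begin{remark}\label{rmk:allsigma}
Suppose that $|\omega_t|\to\infty$ along a trajectory which converges to a point off
the axis, as happens in \cite[Theorem~1.1]{SWZ}. Then \eqref{eq:cubic} and
Proposition~\ref{prop:WKB} give $\lambda_{p,\sigma}(t)\to\infty$ for all
$p\in[1,\infty]$ and all $\sigma\in\R$.
\end{remark}

\section{Blow-up criterion}

In this section we deduce Proposition~\ref{prop:criterion} from
Proposition~\ref{prop:ODE}. The first step is to show that a particle cannot move away
from the axis without a large deformation somewhere between it and the axis.

\begin{lem}\label{lem:path}
There is $\delta_0>0$, depending only on $\Omega$ and infinite if $\Omega=\R^3$, with
the following property. For $t<T^*$ and $a\in\Sigma$ with $r(a)\le\delta_0$, there is
$a'\in\Sigma$ such that $r(a')\le r(a)$, $\rho_t(a')\le\rho_t(a)$ and
\[
  \rho_t(a')^{-1}\le2B_t(a')^2,\qquad \rho_t(a')^{-2}\le2|F_t(a')^{-1}| .
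\]
\end{lem}

\begin{proof}
At a point of the axis both inequalities follow from \eqref{eq:rho} and
\eqref{eq:merid}. So let $a=(r_0,0,z_0)$ with $r_0>0$.

Near a point where it meets the axis, $\partial\Omega$ is a graph $z=h(r)$ with
$h'(0)=0$. By compactness, if $\delta_0$ is small, $a$ is joined to the axis inside
$\Sigma$ by a curve
\[
  \gamma(\ell)=(\ell,\,0,\,z_0+h(\ell)-h(r_0)),\qquad 0\le\ell\le r_0,
  \qquad|\gamma'|\le2 .
\]
Here we take $h=0$ near interior points of the axis, and when $\Omega=\R^3$. If
$\overline\Omega$ does not meet the axis, the statement is empty for small $\delta_0$.

Let $\ell_*$ maximize the continuous function $g(\ell)=\rho_t(\gamma(\ell))^{-1}$ on
$[0,r_0]$, and put $a'=\gamma(\ell_*)$. If $\ell_*=0$ we are done. Otherwise
$g'(\ell_*)\ge0$. Differentiating $r(X_t(\gamma(\ell)))=\ell g(\ell)$, we get at $a'$
\[
  e_r\cdot F_t\gamma'=g+\ell_*g'\ge\rho_t^{-1}.
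\]
The first inequality now follows from \eqref{eq:merid}. For the second, we use
\eqref{eq:rho} and \eqref{eq:cross}:
\[
  \rho_t^{-2}\le|F_te_2\times F_t\gamma'|=|A_t(e_2\times\gamma')|\le2|F_t^{-1}|.
  \qedhere
\]
\end{proof}

In the whole space we also need two standard effects of the symmetry.

\begin{lem}\label{lem:far}
Let $\Omega=\R^3$. Then $r|u^\init||\omega^\init|$ is bounded. Moreover, if
$r(x)\ge1$,
\[
  |u_r(t,x)|\le C\Big(1+\sup_{|y-x|\le1/2}|\omega_\theta(t,y)|\Big)^{1/2},
\]
where $C$ depends only on $\Nrm{u^\init}{L^2}$.
\end{lem}

\begin{proof}
A ball $\mathcal B$ with center $x$ and radius $d\le r(x)/2$ has at least $c\,r(x)/d$
disjoint images under rotations about the axis. With $d=1$ this gives
$\Nrm{u^\init}{H^s(\mathcal B)}^2\le C/r(x)$ for $r(x)\ge2$. The first claim follows
from $H^s\subset C^1$.

The field $\tilde u=u_re_r+u_ze_z$ is divergence free and its curl is
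$\omega_\theta e_\theta$. For $r(x)\ge1$ and $d\le1/2$, the interior estimate for the
div-curl system and the conservation of energy give
\[
  |\tilde u(x)|\le Cd\Nrm{\omega_\theta}{L^\infty(\mathcal B)}
  +Cd^{-3/2}\Nrm{\tilde u}{L^2(\mathcal B)}
  \le Cd\Nrm{\omega_\theta}{L^\infty(\mathcal B)}+Cd^{-1}\Nrm{u^\init}{L^2}.
\]
We choose $d=\frac12(1+\sup_{|y-x|\le1/2}|\omega_\theta|)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Inequality \eqref{eq:apriori0} depends only on \eqref{eq:key}. Together with
\eqref{eq:BKM} it gives
\begin{equation}\label{eq:beta0}
  \int_0^{T^*}\beta_0^2\dd t=\infty .
\end{equation}
By \eqref{eq:negative}, this settles the case $\sigma\le0$. Let now $0<\sigma<2$, and
set
\[
  N:=\beta_\sigma^{4/(2-\sigma)}\ge\beta_\sigma^2\ge1,\qquad
  w:=\Nrm{\omega^\init}{L^\infty}.
\]
Suppose that $I_*:=\int_0^{T^*}N\dd t$ is finite. We show that $\beta_0^2\le CN$ near
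$T^*$, which contradicts \eqref{eq:beta0}. The constants below are independent of $t$
and $a$.

\smallskip\noindent
\emph{Step 1: labels near the axis.} If $r_0=0$, then \eqref{eq:rhoB} gives
$\beta_\sigma\ge\rho_t^\sigma B_t\ge B_t^{1-\sigma/2}$, that is, $B_t^2\le N$. Put
$C_1=(4e^{w(I_*+3)})^{\sigma/(2-\sigma)}$, and choose $t_0<T^*$ with
$C_1\int_{t_0}^{T^*}N\le1$. As $B$ is uniformly continuous on $[0,t_0]\times\Sigma$,
there is $\delta\in(0,\delta_0)$ such that the continuous function
\[
  I(t):=\sup_{r(a)\le\delta}\int_0^tB_\tau(a)^2\dd\tau
\]
satisfies $I(t_0)\le I_*+1$. (If there is no such label, this step is empty.)

Let $r(a)\le\delta$ and let $a'$ be given by Lemma~\ref{lem:path}. By \eqref{eq:key},
\[
  \rho_t(a')^{-2}\le2B_t(a')\,e^{wI(t)/2}
  \le2\beta_\sigma\,\rho_t(a')^{-\sigma}e^{wI(t)/2}.
\]
Hence $\rho_t(a)^{-1}\le\rho_t(a')^{-1}\le(2\beta_\sigma e^{wI(t)/2})^{1/(2-\sigma)}$,
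and
\[
  B_t(a)^2\le\beta_\sigma^2\,\rho_t(a)^{-2\sigma}
  \le\big(4e^{wI(t)}\big)^{\sigma/(2-\sigma)}N(t).
\]
As long as $I(t)\le I_*+3$, it follows that
$I(t)\le I(t_0)+C_1\int_{t_0}^tN\le I_*+2$. By continuity, $I\le I_*+2$ on
$[t_0,T^*)$. Using \eqref{eq:key} again, we obtain
\begin{equation}\label{eq:near}
  B_t^2+|\omega_t|\le CN(t)\qquad\text{for }r_0\le\delta,\quad t_0\le t<T^*.
\end{equation}

Since $B_t^2\le N\rho_t^{-2\sigma}$, it remains to bound $\rho_t^{-1}=r_t/r_0$ for
$r_0\ge\delta$. If $\Omega$ is bounded this is immediate. From now on $\Omega=\R^3$.

\smallskip\noindent
\emph{Step 2: a layer that no particle crosses.} Let $t\ge t_0$. A particle with
$r_t\le4$ has $r_0\le\delta$ or $\rho_t\ge\delta/4$. By \eqref{eq:near} or
\eqref{eq:cubic}, it satisfies $|\omega_t|\le CN^{3/2}$. Lemma~\ref{lem:far} then gives
\begin{equation}\label{eq:layer}
  |u_r(t,x)|\le C_2N(t)\qquad\text{for }1\le r(x)\le3 .
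\end{equation}
Choose $t_1\in[t_0,T^*)$ with $C_2\int_{t_1}^{T^*}N<1$. Let $E$ be the set of labels
such that $r_t\ge2$ for some $t\in[t_1,T^*)$. By \eqref{eq:layer}, these labels
satisfy $r_t\ge1$ on all of $[t_1,T^*)$. In particular $r_0\ge\inf\rho_{t_1}>0$ on
$E$. A label outside $E$ with $r_0\ge\delta$ has $\rho_t^{-1}\le2/\delta$ on
$[t_1,T^*)$.

\smallskip\noindent
\emph{Step 3: labels in $E$.} We have to bound the nondecreasing, locally bounded
function
\[
  R(t):=1+\sup\{\rho_\tau(a)^{-1}: a\in E,\ t_1\le\tau\le t\}.
\]
Along trajectories, $ru_\theta$ is constant and
$\dt(\omega_\theta/r)=-2u_\theta\omega_r/r^2$. By \eqref{eq:merid},
$|\omega_r|\le B_t^2|\omega_0|$. For $a\in E$ and $t\ge t_1$, Lemma~\ref{lem:far}
therefore gives
\[
  \Big|\dt\frac{\omega_\theta}r\Big|
  \le2r_0|u^\init(a)||\omega_0|\,\frac{B_t^2}{r_t^3}
  \le CN\,\frac{1+\rho_t^{-4}}{r_t^3}\le CNR .
\]
We used $2\sigma<4$, $r_t\ge1$ and $\rho_t^{-3}r_t^{-3}=r_0^{-3}\le C$. Integrating
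from $t_1$, we get $|\omega_\theta(t,x)|\le Cr(x)R(t)$ for $r(x)\ge2$. By
Lemma~\ref{lem:far}, $|u_r|\le C(rR)^{1/2}$ for $r\ge3$. Together with
\eqref{eq:layer} and $r_t\le r_0R$, this shows that on $E$
\[
  \dt\rho_t^{-1}=\frac{u_r}{r_0}\le\frac{C_2N+Cr_0^{1/2}R}{r_0}\le CNR .
\]
Thus $R(t)\le R(t_1)+C\int_{t_1}^tNR$, and $R$ is bounded by Gronwall's lemma.
\end{proof}

\section{Proof of the linear instability}

\subsection{Control of the deformation by \texorpdfstring{$\beta$}{beta}}

The idea is to expand a transported covector in a basis of amplitudes. The first
identity below is due to Vasseur and Vishik \cite{VV}. The second is related to the
Lagrangian form of the WKB equation used by Preston \cite{Pre} for conjugate points.
Its advantage here is that its coefficients involve only the amplitudes.

\begin{lem}\label{lem:basis}
Let $(b_0^1,b_0^2,\xi_0)$ be a direct orthonormal basis, let $b^1_t,b^2_t,\xi_t$ solve
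\eqref{eq:ODE}, and set $\kappa=\xi_0\cdot\omega_0$. Then
$\det(b^1_t,b^2_t,\xi_t)=1$. If $\eta_t=A_t\eta_0$ and
$\Pi_t\eta_t=c_1b^1_t+c_2b^2_t$, then $c=(c_1,c_2)$ solves
\[
  \dot c=\kappa\,JG\,c,\qquad
  J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad G=(b_t^i\cdot b_t^j)_{i,j}.
\]
\end{lem}

\begin{proof}
We drop the index $t$. We have $\xi\cdot\omega=\kappa$ and $b^i\cdot\xi=0$ at all
times. Since $(M-M^T)y=\omega\times y$,
\[
  \dot b^i=-M^Tb^i-\omega\times b^i+\alpha_i\xi,\qquad
  \dot\eta=-M^T\eta,\qquad\dot\xi=-M^T\xi,
\]
for some scalars $\alpha_i$. As $M$ is trace free,
\[
  \dt\det(b^i,\eta,\xi)=-(\omega\times b^i)\cdot(\eta\times\xi)=\kappa\,b^i\cdot\eta .
\]
In the same way, $\dt\det(b^1,b^2,\xi)=\kappa\,b^1\cdot b^2-\kappa\,b^2\cdot b^1=0$.
Cramer's rule now gives $c_1=-\det(b^2,\eta,\xi)$ and $c_2=\det(b^1,\eta,\xi)$. We
conclude because $b^i\cdot\eta=(Gc)_i$.
\end{proof}

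\begin{proof}[Proof of Proposition~\ref{prop:ODE}]
Fix $t$ and a unit vector $\eta_0$. The plane $(F_te_2)^\perp$ contains a nonzero
vector orthogonal to $\eta_t=A_t\eta_0$. So there is an admissible unit vector
$\xi_0$ with $\Pi_t\eta_t=\eta_t$ at this particular time. We apply
Lemma~\ref{lem:basis} on $[0,t]$. Since $0\le G\le B_\tau^2\,\mathrm{Id}$ and
$c\cdot Jc=0$,
\[
  \frac{\mathrm d}{\mathrm d\tau}|c|^2
  =2\kappa\,c\cdot J\big(G-\tfrac12B_\tau^2\,\mathrm{Id}\big)c
  \le|\omega_0|B_\tau^2|c|^2 .
\]
Moreover $|c(0)|\le1$ and $|\eta_t|\le B_t|c(t)|$. As $\eta_0$ is arbitrary and
$|A_t|=|F_t^{-1}|$, the first inequality in \eqref{eq:key} follows. The second is
Cauchy's formula combined with $|F_t|\le|F_t^{-1}|^2$, which holds because
$\det F_t=1$; compare Constantin \cite{Con}.

For admissible $\xi_0$, the determinant identity gives
$|\xi_0|\le B_t^2|\xi_t|$. Since $\xi_t\cdot F_ty=\xi_0\cdot y$, this is
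\eqref{eq:merid}. It also says that both singular values of the restriction of $A_t$
to $e_2^\perp$ are at least $B_t^{-2}$. By \eqref{eq:cross} their product is
$|F_te_2|=\rho_t^{-1}$. Therefore
\begin{equation}\label{eq:xi}
  |\xi_t|\le\rho_t^{-1}B_t^2\,|\xi_0| .
\end{equation}

Now choose an admissible unit vector $\xi_0\perp\omega_0$. Then $\kappa=0$, so
$b_t=\Pi_tA_tb_0$ for every $b_0\perp\xi_0$, by Lemma~\ref{lem:basis}. For $b_0=e_2$ we
get $b_t\cdot F_te_2=A_te_2\cdot F_te_2=1$, hence $B_t\ge\rho_t$. This is the
conservation of $rb_\theta$ observed in \cite{LVV}. For $b_0=\omega_0\times\xi_0$ we
have $\omega_0=\xi_0\times b_0$, and \eqref{eq:cross} gives
\[
  \omega_t=\xi_t\times A_tb_0=\xi_t\times b_t .
\]
With \eqref{eq:xi}, this proves \eqref{eq:cubic}. Finally, if $r_0=0$ then $\omega_0$
is parallel to $e_z$, and we may take $\xi_0=(1,0,0)$ and $b_0=e_z$. By
\eqref{eq:rho}, $b_t=\rho_t^{-2}e_z$, which completes \eqref{eq:rhoB}.
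\end{proof}

\subsection{Control of \texorpdfstring{$\beta$}{beta} by the linearized flow}

We use the wave packets of \cite{VV,LVV}, in the axisymmetric form of \cite{CH}. We
estimate the error in $L^2$ only, so that no weighted elliptic estimate and no second
derivative of $u$ is needed.

Let $\PP$ be the Leray projector in $L^2$. If $v$ solves \eqref{eq:lin} and
$\phi\in C_c^\infty(\overline\Omega)$, then
\[
  \int(u\cdot\nabla v)\cdot\nabla\phi=-\int u_iv_j\,\partial_{ij}\phi
  =\int(v\cdot\nabla u)\cdot\nabla\phi .
\]
Hence $\nabla Q=-2(I-\PP)(Du\,v)$, and \eqref{eq:lin} becomes
\begin{equation}\label{eq:lin2}
  \partial_tv+u\cdot\nabla v=(I-2\PP)(Du\,v).
\end{equation}
This is the amplitude equation in \eqref{eq:ODE}, with $\PP$ in place of $\Pi_t$.

\begin{lem}\label{lem:Leray}
Let $U\subset\Omega$ be open, and let $S\in C^1(U)$ be real with $\nabla S\ne0$. Let
$\Pi(x)$ be the orthogonal projection onto $\nabla S(x)^\perp$. For every vector field
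$f\in C_c^0(U)$,
\[
  \big\|(\PP-\Pi)(fe^{iS/\eps})\big\|_{L^2}\to0\qquad\text{as }\eps\to0 .
\]
\end{lem}

\begin{proof}
Write $f=g\nabla S+\nabla S\times h$ with $g,h\in C^0_c(U)$. As $\PP$ and $\Pi$ are
contractions of $L^2$, we may assume by density that $g,h\in C_c^1(U)$. Then
\[
  fe^{iS/\eps}=-i\eps\nabla(ge^{iS/\eps})-i\eps\curl(he^{iS/\eps})+O_{L^2}(\eps).
\]
The projector $\PP$ kills the first term and fixes the second. The second term equals
$\Pi fe^{iS/\eps}+O_{L^2}(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:WKB}]
Fix $T<T^*$ and $0<K<\beta_\sigma(T)$. By continuity, there are a label
$a_*\in\Sigma\cap\Omega$ off the axis and orthogonal unit vectors
$\xi_0=(k_1,0,k_3)$ and $b_0$ such that $\rho_T^\sigma|b_T|>K$. Extend $\xi_0$ and
$b_0$ to fields with constant cylindrical components. Then $\xi_0=\nabla S^\init$ with
$S^\init=k_1r+k_3z$. Solve \eqref{eq:ODE} with these data for each label. The
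inequality $(r_0/r_T)^\sigma|b_T|>K$ persists on a compact ring
$\mathcal A\subset\Omega\setminus\{r=0\}$ around the circle through $a_*$.

Let $\varphi\not\equiv0$ be smooth, real, axisymmetric and supported in $\mathcal A$.
Define
\[
  w^\eps(t,X_t(a))=\varphi(a)\,b_t(a)\,e^{iS^\init(a)/\eps}.
\]
The phase $S=S^\init\circ X_t^{-1}$ is $C^1$ off the axis, with gradient $\xi_t$, and
\[
  \partial_tw^\eps+u\cdot\nabla w^\eps=(I-2\Pi)(Du\,w^\eps).
\]
Let $v^\eps$ solve \eqref{eq:lin} with the smooth axisymmetric datum
\[
  v^\eps(0)=-i\eps\curl\big(\varphi\,(b_0\times\xi_0)\,e^{iS^\init/\eps}\big)
  =w^\eps(0)+O_{L^\infty}(\eps),
\]
which is supported in $\mathcal A$. By \eqref{eq:lin2} and Gronwall's lemma,
\[
  \Nrm{(v^\eps-w^\eps)(T)}{L^2}\le
  C\eps+C\int_0^T\Nrm{(\PP-\Pi)(Du\,w^\eps)}{L^2}\dd t .
\]
The right side tends to zero, by Lemma~\ref{lem:Leray} and dominated convergence.

We test $\lambda_{p,\sigma}(T)$ on $\re v^\eps$. Put
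\[
  g_\eps=r^{-\sigma}|\varphi\cos(S^\init/\eps)|,\qquad
  f_\eps=\big(r^{-\sigma}|\re v^\eps(T)|\big)\circ X_T .
\]
Then $\Nrm{r^{-\sigma}\re v^\eps(0)}{L^p}=\Nrm{g_\eps}{L^p}+O(\eps)$, and
$\Nrm{g_\eps}{L^p}$ has a positive limit. We have
$(r^{-\sigma}|\re w^\eps(T)|)\circ X_T\ge Kg_\eps$, and the weight is bounded on
$X_T(\mathcal A)$. Hence $(Kg_\eps-f_\eps)_+\to0$ in $L^2$. These functions are
uniformly bounded and supported in $\mathcal A$, so they tend to zero in every $L^p$
with $p<\infty$. Therefore
\[
  \Nrm{f_\eps}{L^p}\ge K\Nrm{g_\eps}{L^p}-o(1).
\]
The same holds for $p=\infty$. Indeed, for each $\eta>0$, the measure of
$\{g_\eps\ge(1-\eta)\Nrm{r^{-\sigma}\varphi}{L^\infty}\}$ stays bounded below as
$\eps\to0$. Since $X_T$ preserves volume, we conclude that
$\lambda_{p,\sigma}(T)\ge K$.
\end{proof}

\begin{remark}
The data $\re v^\eps(0)$ tend weakly to zero. Hence $\beta_0(t)$ is also a lower bound
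for the distance from the linearized flow on $\mathcal H$ to the compact operators.
The growth in Theorem~\ref{thm:main} thus cannot be removed by discarding finitely
many modes, such as the shift of the blow-up time discussed in \cite{CH}.
\end{remark}

\section{Proof of Theorem~\ref{thm:every}}

Fix $k>3$ such that $H^s\subset W^{2,k}$, and set
\[
  W(t)=1+\Nrm{\omega(t)}{L^\infty},\qquad
  Y(t)=e+\Nrm{\omega(t)}{L^\infty}+\Nrm{D\omega(t)}{L^k}.
\]
We use two classical elliptic estimates, with constants depending on $\Omega$, $k$
and the energy:
\begin{equation}\label{eq:elliptic}
  \Nrm{u}{W^{2,k}}\le CY,\qquad \Nrm{Du}{L^\infty}\le CW\log Y .
\end{equation}
The first is the div-curl estimate; see \cite{BB} for bounded domains. For the second,
let $\alpha=1-3/k$. In $\R^3$, the low frequencies of $Du$ are bounded by the energy
and its $j$-th dyadic block by $C\min\{W,2^{-j\alpha}Y\}$. In a bounded domain, the
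estimate is proved in \cite{Fer,SY} with $e+\Nrm{u}{H^3}$ in place of $Y$. Our version
follows by applying it to $\PP u_\eps$, where $u_\eps$ is a mollification of an
extension of $u$ at scale $\eps=Y^{-2/\alpha}$. Indeed $\PP$ is bounded on
$C^{1,\alpha/2}$ and on $H^3$, so that $\Nrm{\PP u_\eps-u}{C^1}\le C$ and
$\Nrm{\PP u_\eps}{H^3}\le CY/\eps$.

Differentiating the vorticity equation gives
\begin{equation}\label{eq:Domega}
  (\partial_t+u\cdot\nabla)D\omega=Du\,D\omega-D\omega\,Du+(\omega\cdot\nabla)Du .
\end{equation}
The right side belongs to $C^0([0,T^*),L^k)$ and $u$ is Lipschitz, so this identity
can be integrated along the flow. The next lemma is a quantitative form of the
argument of \cite{BKM}; see \cite{IK1} for related bounds.

\begin{lem}\label{lem:life}
If $T^*<\infty$, then $W(t)\log Y(t)\ge c/(T^*-t)$ for all $t<T^*$.
\end{lem}

\begin{proof}
For $\tau\ge t$, let $g(\tau)=\int_t^\tau\Nrm{Du}{L^\infty}$. The vorticity equation,
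\eqref{eq:Domega} and the first estimate in \eqref{eq:elliptic} give
\begin{equation}\label{eq:WY}
  W(\tau)\le W(t)\,e^{g(\tau)},\qquad Y(\tau)\le Y(t)\,e^{Cg(\tau)} .
\end{equation}
The second estimate in \eqref{eq:elliptic} then gives
$e^{-2g}g'\le CW(t)\log Y(t)$. By \eqref{eq:BKM}, $g(\tau)\to\infty$ as
$\tau\to T^*$. It remains to integrate over $(t,T^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
By Proposition~\ref{prop:WKB}, it is enough to prove the three bounds for
$\beta_\sigma$.

\smallskip\noindent
\emph{Step 1: proof of \eqref{eq:every1} and \eqref{eq:every2}.} At the point $a'$ of
Lemma~\ref{lem:path} we have $\rho_t^{-1}\le2\beta_\sigma^2\rho_t^{-2\sigma}$. For
$r_0>\delta_0$ the ratio $\rho_t^{-1}$ is bounded in terms of $\Omega$. Using also
\eqref{eq:rhoB}, we get on all of $\Sigma$
\begin{equation}\label{eq:twosided}
  \rho_t\le\beta_\sigma^{1/(1+\sigma)},\qquad
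  \rho_t^{-1}\le C\beta_\sigma^{2/(1-2\sigma)} .
\end{equation}
We insert in \eqref{eq:cubic} the first bound if $\sigma\le-\frac13$, and the second
otherwise. Since
\[
  3-\frac{1+3\sigma}{1+\sigma}=\frac2{1+\sigma},\qquad
  3+\frac{2(1+3\sigma)}{1-2\sigma}=\frac5{1-2\sigma},
\]
this proves \eqref{eq:every1}. Lemma~\ref{lem:life} and $Y\le C(e+\Nrm{u}{H^s})$ give
\eqref{eq:every2}. The variant follows from \eqref{eq:WY} applied on $[0,t]$.

\smallskip\noindent
\emph{Step 2: a polynomial bound on the deformation.} By \eqref{eq:negative} and
\eqref{eq:twosided}, $\beta_0\le C\beta_\sigma^{1/\vartheta(\sigma)}$. So it suffices
to prove \eqref{eq:every3} for $\sigma=0$. Fix $t$ and let
$\Lambda=\sup_{[0,t]}\beta_0$. On $[0,t]$, Step~1 and \eqref{eq:merid} give
\[
  \rho_\tau\le\Lambda,\qquad\rho_\tau^{-1}\le C\Lambda^2,\qquad
  |\nabla_ar_\tau|\le\Lambda^2,\qquad W\le C\Lambda^5 .
\]
Let $\Gamma=ru_\theta^\init$, so that $|\Gamma|\le Cr_0^2$ and
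$|\nabla\Gamma|\le Cr_0$. For a label off the axis, the angle of $X_\tau(a)$ is
$\Theta_\tau=\theta(a)+\Gamma(a)\int_0^\tau r_{\tau'}^{-2}\dd\tau'$. Hence
\[
  r_0|\nabla_a\Theta_\tau|\le
  1+C\int_0^\tau\big(\rho_{\tau'}^2+\rho_{\tau'}^3|\nabla_ar_{\tau'}|\big)\dd\tau'
  \le C\Lambda^5,
\]
and $|F_\tau^Te_\theta|=r_\tau|\nabla_a\Theta_\tau|\le C\Lambda^7$. By
\eqref{eq:merid}, $F_\tau$ differs from the rank one matrix
$e_\theta\otimes F_\tau^Te_\theta$ by a matrix of norm at most $\Lambda^2$. Its two
largest singular values thus satisfy $s_1\le C\Lambda^7$ and $s_2\le\Lambda^2$. Since
$\det F_\tau=1$,
\begin{equation}\label{eq:cond}
  |F_\tau|\,|F_\tau^{-1}|=s_1^2s_2\le C\Lambda^{16}.
\end{equation}

\smallskip\noindent
\emph{Step 3: proof of \eqref{eq:every3}.} Conjugation by $F$ removes the commutator
in \eqref{eq:Domega}:
\[
  \partial_\tau\big(F^{-1}(D\omega\circ X)F\big)
  =F^{-1}\big(((\omega\cdot\nabla)Du)\circ X\big)F .
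\]
We integrate in time, take $L^k$ norms, and use \eqref{eq:cond} twice. With
\eqref{eq:elliptic}, this gives for $\tau\le t$
\[
  Y(\tau)\le C\Lambda^{16}+C\Lambda^{32}\int_0^\tau WY\dd\tau'
  \le C\Lambda^{16}+C\Lambda^{37}\int_0^\tau Y\dd\tau' .
\]
By Gronwall's lemma, $\log Y(t)\le C\Lambda^{37}$. Lemma~\ref{lem:life} now gives
$\Lambda^{42}\ge c/(T^*-t)$.
\end{proof}

\section{Proofs of Corollary~\ref{cor} and Proposition~\ref{prop:example}}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\phi(t)=(T^*-t)^{1/2}|\log(T^*-t)|$. The function $\phi^{-2}$ is integrable near
$T^*$. By \eqref{eq:main}, there are times $t_j\to T^*$ with
$\phi(t_j)\lambda_{2,0}(t_j)\to\infty$. These numbers are the norms of the bounded
operators $v(0)\mapsto\phi(t_j)v(t_j)$ on $\mathcal H$. The Banach--Steinhaus theorem
gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The field $u$ is divergence free, $\nabla\omega=0$ and
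$\partial_t\omega=\omega\cdot\nabla u$, so $u$ solves \eqref{eq:Euler}. Its flow is
linear, with $F_t=\diag(\rho_t^{-1}O_t,\rho_t^2)$ and $\rho_t=(1-t)^{-1/2}$. In
particular $|F_t^{-1}|=\rho_t$. The linearized problem is understood with
$v,\nabla Q\in C^0([0,1),L^2)$, that is, in the form \eqref{eq:lin2}. The proofs of
Propositions~\ref{prop:ODE} and~\ref{prop:WKB} apply without change, and give
$\lambda_{p,\sigma}\ge\beta_\sigma\ge\rho_t^{1+\sigma}$.

For the upper bound, \eqref{eq:lin} and \eqref{eq:cross} give
\[
  \partial_t\big(F_t^T\,v\circ X_t\big)
  =-\mu e_z\times F_t^{-1}(v\circ X_t)-\nabla(Q\circ X_t).
\]
Therefore
\begin{equation}\label{eq:Volterra}
  v(t)=\PP\big[(A_t\psi(t))\circ X_t^{-1}\big],\qquad
  \psi(t)=v(0)-\mu\int_0^te_z\times F_\tau^{-1}(v\circ X_\tau)\dd\tau .
\end{equation}
Write $\|f\|=\Nrm{r^{-\sigma}f}{L^p}$, so that
$\|f\circ X_t^{-1}\|=\rho_t^\sigma\|f\|$. The condition $-2/p'<\sigma<2/p$ means that
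$r^{-\sigma p}$ is a Muckenhoupt $A_p$ weight. Hence $\|\PP f\|\le C_0\|f\|$
\cite[Chapter~V]{Ste}. The Picard iterates of the Volterra system \eqref{eq:Volterra}
then converge both in $L^2$ and for $\|\cdot\|$, and
\[
  \|v(t)\|\le C_0\rho_t^{1+\sigma}\|\psi(t)\|,\qquad
  \|\psi(t)\|\le\|v(0)\|+C_0\mu\int_0^t\rho_\tau^2\|\psi(\tau)\|\dd\tau .
\]
Gronwall's lemma gives $\|\psi(t)\|\le(1-t)^{-C_0\mu}\|v(0)\|$, which ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} J.~T. Beale, T.~Kato, and A.~Majda.
Remarks on the breakdown of smooth solutions for the 3-D Euler equations.
\emph{Comm. Math. Phys.}, 94:61--66, 1984.

\bibitem{BB} J.-P. Bourguignon and H.~Brezis.
Remarks on the Euler equation.
\emph{J. Funct. Anal.}, 15:341--363, 1974.

\bibitem{CH} J.~Chen and T.~Y. Hou.
On stability and instability of $C^{1,\alpha}$ singular solutions to the 3D Euler and
2D Boussinesq equations. arXiv:2206.01296, 2022.

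\bibitem{CH2} J.~Chen and T.~Y. Hou.
Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with
smooth data I: Analysis. arXiv:2210.07191, 2022.

\bibitem{Con} P.~Constantin.
An Eulerian--Lagrangian approach for incompressible fluids: local theory.
\emph{J. Amer. Math. Soc.}, 14:263--278, 2001.

\bibitem{Fer} A.~B. Ferrari.
On the blow-up of solutions of the 3-D Euler equations in a bounded domain.
\emph{Comm. Math. Phys.}, 155:277--294, 1993.

\bibitem{FV} S.~Friedlander and M.~Vishik.
Instability criteria for the flow of an inviscid incompressible fluid.
\emph{Phys. Rev. Lett.}, 66:2204--2206, 1991.

\bibitem{IK1} B.~Ingimarson and I.~Kukavica.
Lower bounds on the blowup rate of vorticity in the Euler equations.
arXiv:2603.17431, 2026.

\bibitem{IK2} B.~Ingimarson and I.~Kukavica.
On the blowup rate of vorticity for the Euler equations in a bounded domain.
arXiv:2604.21299, 2026.

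\bibitem{IM} A.~Inoue and T.~Miyakawa.
On the existence of solutions for linearized Euler's equation.
\emph{Proc. Japan Acad. Ser. A}, 55:282--285, 1979.

\bibitem{KP} T.~Kato and G.~Ponce.
Commutator estimates and the Euler and Navier--Stokes equations.
\emph{Comm. Pure Appl. Math.}, 41:891--907, 1988.

\bibitem{LVV} L.~Lafleche, A.~F. Vasseur, and M.~Vishik.
Instability for axisymmetric blow-up solutions to incompressible Euler equations.
arXiv:2009.12603. Statements and numbering refer to the version of September 2020.

\bibitem{LH} A.~Lifschitz and E.~Hameiri.
Local stability conditions in fluid dynamics.
\emph{Phys. Fluids A}, 3:2644--2651, 1991.

\bibitem{Pre} S.~C. Preston.
The WKB method for conjugate points in the volumorphism group.
\emph{Indiana Univ. Math. J.}, 57:3303--3327, 2008.

\bibitem{SWZ} F.~Shao, D.~Wei, and Z.~Zhang.
Finite-time blow-up for axisymmetric Euler equations with swirl.
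arXiv:2612.10322, 2026.

\bibitem{SZ} R.~Shao and P.~Zhang.
On the instability of the possible blow-up solutions to 2D Boussinesq system.
\emph{J. Differential Equations}, 2022.

\bibitem{SY} T.~Shirota and T.~Yanagisawa.
A continuation principle for the 3-D Euler equations for incompressible fluids in a
bounded domain. \emph{Proc. Japan Acad. Ser. A}, 69:77--82, 1993.

\bibitem{Ste} E.~M. Stein.
\emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{VV} A.~F. Vasseur and M.~Vishik.
Blow-up solutions to 3D Euler are hydrodynamically unstable.
\emph{Comm. Math. Phys.}, 378:557--568, 2020.

\end{thebibliography}

\end{document}
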